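# Causal Rule Ensembles without Honest Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subgroups with unusual treatment effects are often discovered on one half of a sample and assessed on the other. The asymptotic normality theorem for the Causal Rule Ensemble relies on this split, which doubles the variance and halves the data available for discovery. We show how to remove it. Take any discovery algorithm that returns at most $q$ rules, and run it on subsamples that omit a fraction $\epsilon$ of the data. Keep a rule if the frequency with which it is missed falls below a random threshold between $e^{-\Lambda}$ and $e^{-\Lambda/2}$. Least squares on the whole sample is then asymptotically normal as if the rules had been prespecified, up to an error of order $\sqrt{q/(\epsilon\Lambda)}$. No condition is placed on signal strength or on the stability of the algorithm, and the rule model may be misspecified. Every rule that the algorithm misses with probability $o(e^{-\Lambda})$ is kept with probability tending to one. The error rate is optimal in $q$ and $\Lambda$, and also in $\epsilon$ if the analyst may edit the selected list. If $\Lambda$ stays bounded, no estimator attains the same limit.

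## 1 Introduction

### 1.1 Motivation

Studies of environmental exposures ask which groups of people are harmed most, and by how much. The Causal Rule Ensemble (CRE) of Bargagli-Stoffi et al. (2020) answers the first question with a short list of decision rules. It answers the second by regressing pseudo-outcomes on those rules. Its main theoretical result, Proposition 2 of that paper, states that the regression coefficients are asymptotically normal.

That result rests on honest splitting (Athey and Imbens, 2016): the rules must be found on observations that are excluded from the regression. The two tasks therefore compete for data. A subgroup that can only be located with 95% of the sample leaves 5% for estimating its effect. Simply reusing the data is no remedy, because the normal approximation then fails to be uniform near the boundary of detection (Leeb and Pötscher, 2005).

### 1.2 Contribution and Related Works

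We prove that the normal limit holds with all $N$ observations used for inference and $(1-o(1))N$ used in each run of an arbitrary discovery algorithm. The estimator is that of CRE. The only change is a layer of stability selection (Meinshausen and Bühlmann, 2010) whose thresholds are random on the logarithmic scale. The key step is a finite-sample, distribution-free statement: after a few observations are altered, the data are nearly independent of the selected rules. Lower bounds show that the error rate cannot be improved, and that rules found only with moderate probability must be given up.

For prespecified regressors, Semenova and Chernozhukov (2021) give the limit theory of pseudo-outcome regression. Most approaches to data-driven regressors modify the inference. They widen the intervals (Berk et al., 2013), condition on the selection event (Fithian et al., 2014; Tian and Taylor, 2018), or divide the information by adding noise (Perry et al., 2026). Recent corrections for discovered subgroups include León and Anderson (2026) and Nakamura (2026).

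The closest result on *unadjusted* inference is that of Zhao et al. (2021). They treat the lasso under signal-strength and irrepresentability conditions that make the selected set deterministic with high probability. We need no such conditions and allow any algorithm.

That weak dependence between selection and data preserves coverage is known (Russo and Zou, 2016; Zrnic and Jordan, 2023; Banerjee, 2026). Zhang et al. (2024) obtain a central limit theorem from the leave-one-out stability of exponential weights. The difficulty is to obtain weak dependence from a black box without losing data. Bagging gives leave-one-out changes of order $N^{-1/2}$ (Soloff et al., 2024; Adrian et al., 2024), whereas the normal limit calls for $o(N^{-1/2})$. The general reduction of Bun et al. (2023) multiplies the sample size by a factor that diverges as the dependence vanishes.

Several of our tools are borrowed. Random thresholds come from the literature on replicability (Impagliazzo et al., 2022; Aamand et al., 2025), and Hopkins et al. (2024) relate its dimension dependence to isoperimetry. The $\sin^2$ law comes from geometric rounding (Kindler et al., 2008; Alon and Klartag, 2009). We also use the entropy proof of Chang's inequality (Impagliazzo et al., 2014) and a variant of the sequential coupling of Marton (1996).

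Section 2 defines the targets and the estimator. Section 3 presents the procedure and its guarantees, Section 4 gives the lower bounds, and Section 5 discusses limitations. All proofs are in the Supplementary Material.

## 2 Problem Formulation

### 2.1 Causal Setup

We observe $D=(O_1,\dots,O_N)$, where the $O_i=(X_i,Z_i,Y_i)$ are i.i.d. with law $P$. Here $X_i$ is a covariate vector, $Z_i$ a binary treatment and $Y_i$ an outcome. Write $Pg=\int g\,dP$, let $\mathbb P_N$ be the sample average, and let $\|\cdot\|_p$ be the $L^p(P)$ norm. The letters $C,c$ denote universal positive constants, which may change between occurrences.

**Assumption 1 (Identification).** $Y=Y(Z)$, the pair $\{Y(0),Y(1)\}$ is independent of $Z$ given $X$, and $0<\Pr(Z=1\mid X)<1$.

Let $\tau(x)=\mathbb E[Y(1)-Y(0)\mid X=x]$, and let $\bar\tau=\mathbb E\tau(X)$ be the average treatment effect (ATE). Pseudo-outcomes are cross-fitted over two fixed halves $I_1,I_2$ of the indices. A function $\hat\phi_k$ is built from the data outside $I_k$, and $\hat\phi(O_i)$ means $\hat\phi_k(O_i)$ for $i\in I_k$. Cross-fitting discards no observations.

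**Assumption 2 (Pseudo-Outcomes).** There are a constant $c_0>0$, a sequence $\delta_N\to0$ and a function $\phi$ with $\mathbb E[\phi(O)\mid X]=\tau(X)$ and $\|\phi\|_4\le1/c_0$ such that, for $k=1,2$,
$$
\|\hat\phi_k\|_4=O_P(1),\qquad \|\hat\phi_k-\phi\|_2=O_P(\delta_N),\qquad \big\|P[\hat\phi_k-\phi\mid X]\big\|_1=O_P(\delta_N/\sqrt N).
$$

This is the usual requirement for prespecified rules. Augmented inverse probability weighting satisfies it under the following standard conditions: the true and fitted propensities are bounded away from 0 and 1; the outcome and fitted regressions have bounded fourth moments; and both nuisance estimates are $L^2$-consistent, with product of errors $o_P(N^{-1/2})$.

Bargagli-Stoffi et al. (2020) ask only for consistent pseudo-outcomes, but this is insufficient even for fixed rules. Adding $N^{-1/4}r(X_i)$ to each pseudo-outcome, for a nonconstant rule $r$ in the regression, preserves consistency and shifts the estimator below by order $N^{-1/4}$.

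### 2.2 Decision Rules and Their Effects

A decision rule is the indicator of a product set in the covariate space. For a finite set $\mathcal R$ of rules, let $R=R(X)$ be the vector of their values and put $Q=P(RR^\top)$. The target is
$$
\beta(\mathcal R)=(\bar\tau,\alpha),\qquad \alpha=Q^{-1}P\{R(\tau(X)-\bar\tau)\}.
$$
If $\tau=\bar\tau+R^\top\alpha$, as CRE postulates, then $\alpha$ is its vector of additive average treatment effects. Otherwise $\alpha$ gives the best approximation of that form.

The CRE estimator $\hat\beta(\mathcal R)=(\hat{\bar\tau},\hat\alpha)$, computed on the whole sample, is
$$
\hat{\bar\tau}=\mathbb P_N\hat\phi,\qquad \hat\alpha=\hat Q^{-1}\mathbb P_N\{R(\hat\phi-\hat{\bar\tau})\},\qquad \hat Q=\mathbb P_N(RR^\top).
$$
Its influence function for fixed $\mathcal R$ is
$$
\psi=\Big(\phi-\bar\tau,\;\; Q^{-1}\big\{R(\phi-\bar\tau-R^\top\alpha)-(PR)(\phi-\bar\tau)\big\}\Big).
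$$
The last term accounts for estimating the ATE and is absent from the original variance formula. Let $V=P(\psi\psi^\top)$, and let $\hat V$ be its plug-in sample version. We call $\mathcal R$ *regular* if $|\mathcal R|\le q$ and all eigenvalues of $Q$ and $V$ are at least $c_0$.

## 3 Causal Rule Ensemble without Splitting

A *base algorithm* $\mathcal A$ is any measurable, possibly randomized, map from datasets to sets of at most $q$ rules in a countable dictionary. It may be the entire discovery step of CRE, including pseudo-outcome fitting and pruning by significance tests. Let $S$ contain each index independently with probability $1-\epsilon$, and let $D_S$ be the corresponding subsample.

> **Algorithm 1.**
>
> **Inputs:** data $D$, base algorithm $\mathcal A$, and parameters $\epsilon\in(0,1/2]$, $\Lambda\ge4q$.
>
> **i. Discovery**
> 1. For each rule $r$, compute the miss frequency $m_r=\Pr(r\notin\mathcal A(D_S)\mid D)$.
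> 2. Draw independent $\xi_r\in[0,1]$ with $\Pr(\xi_r\le x)=\sin^2(\pi x/2)$.
> 3. Set $\hat{\mathcal R}=\{r:\ m_r\le e^{-\Lambda(1+\xi_r)/2}\}$.
>
> **ii. Inference**
>
> 4. Compute $\hat\beta(\hat{\mathcal R})$ and $\hat V$ from all $N$ observations.

### 3.1 Discovery via Randomized Stability Selection

Algorithm 1 inherits both the error control and the reliable discoveries of its base algorithm.

**Proposition 1.** *The following hold for every $P$, $N$ and $\mathcal A$.*

*(a) $|\hat{\mathcal R}|\le q$. For every family $\mathfrak F$ of rule sets that is closed under taking subsets,*
$$\Pr(\hat{\mathcal R}\notin\mathfrak F)\le1.2\,\Pr(\mathcal A(D_S)\notin\mathfrak F).$$

*(b) For every rule set $\mathcal T$,*
$$\Pr(\mathcal T\not\subseteq\hat{\mathcal R})\le e^{\Lambda}\Pr(\mathcal T\not\subseteq\mathcal A(D_S)).$$

*(c) Replacing the $m_r$ by frequencies over $B$ independent runs changes $\hat{\mathcal R}$ with probability at most $\pi e^{\Lambda/2}B^{-1/2}+16q/B$.*

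[Proof in Section A.1.]

Part (a) transfers, for example, control of false discoveries or a lower eigenvalue bound on $Q$. By part (c), it suffices to take $Be^{-\Lambda}\to\infty$.

The next result replaces the independence that a split provides. The idea is that sampling noise moves $\log m_r$ by about $\sqrt{\Lambda/\epsilon}$, apart from the effect of a few influential observations. The threshold is spread over the much wider range $\Lambda/2$.

**Proposition 2.** *For every $P$, $N$, $\mathcal A$ and $I\subseteq\{1,\dots,N\}$, one can construct a dataset $D'=(O_i')$, equal to $D$ outside $I$, such that*
$$
\mathbb E\,\#\{i:O_i'\ne O_i\}\le \frac{Cq\Lambda}{\epsilon},\qquad
\mathrm{KL}\Big(\mathrm{Law}(D',\hat{\mathcal R})\,\Big\|\,P^{I}\otimes\mathrm{Law}(D_{I^c},\hat{\mathcal R})\Big)\le\frac{Cq}{\epsilon\Lambda}.
$$
*Moreover, given $D_{I^c}$, each $O_i'$ with $i\in I$ has $P$-density at most 2.*

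[Proof in Section A.2.]

Neither bound involves $N$ or the size of the dictionary. Some alteration is needed. If $\mathcal A$ returns $r$ exactly when its input avoids a given set of probability $1/N$, then $\hat{\mathcal R}$ reveals whether $D$ meets that set.

### 3.2 Inference

An analyst may edit the list after seeing it, so we allow the reported rules to be $f(\hat{\mathcal R})$ for any deterministic map $f$. Algorithm 1 corresponds to the identity map. Put
$$T=\sqrt N\,\hat V^{-1/2}(\hat\beta-\beta),$$
evaluated at $f(\hat{\mathcal R})$, with $T=0$ when it is undefined. Let $\mathsf N$ be the standard normal law of the appropriate dimension. We measure the error of the normal approximation by
$$
\mathcal E_N=\sum_{y:\ f(y)\text{ regular}}\ \sup_{\mathcal C\text{ convex}}\Big|\Pr(\hat{\mathcal R}=y,\ T\in\mathcal C)-\Pr(\hat{\mathcal R}=y)\,\mathsf N(\mathcal C)\Big|.
$$
This is the error *conditional* on the selected set, averaged over that set. Our main result is the following.

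**Proposition 3.** *There are universal constants $C,C_1$ with the following property. Let $P,\mathcal A,f,q,\epsilon,\Lambda$ vary arbitrarily with $N$, subject to Assumptions 1 and 2 and to*
$$
q^{C_1}\omega_N\to0,\qquad\text{where }\ \omega_N=\delta_N+(\Lambda/\epsilon)^{3/4}N^{-1/4}.
$$
*Then*
$$
\mathcal E_N\le C\sqrt{\frac{q}{\epsilon\Lambda}}+o(1).
$$

[Proof in Section A.3.]

For fixed $q$, the growth condition is just $\Lambda/\epsilon=o(N^{1/3})$. To see the consequence, take any sequence $\zeta_N\to0$, however slow, and set
$$
\Lambda=\min\{\tfrac12\log(1/\zeta_N),\ \log N\},\qquad\epsilon=\sqrt{q/\Lambda}.
$$
Three things then hold together.

- Each run of the base algorithm uses $(1-o(1))N$ observations.
- Any set of rules that the base algorithm finds with probability at least $1-\zeta_N$ is retained with probability at least $1-\sqrt{\zeta_N}$.
- $\mathcal E_N\to0$ along every sequence of laws satisfying the assumptions, including those for which the base algorithm is erratic.

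The proof also shows that $\hat V$ is consistent. The usual Wald intervals and ellipsoids are therefore valid, with half the variance of an even split. Taking $\mathcal A$ constant recovers the consistency and normality statements of CRE, with the two corrections of Section 2.

## 4 Optimality

The lower bounds hold in a randomized trial with a binary outcome. Let $X$ be uniform on $\{1,\dots,d\}$, let $Z$ be an independent fair coin, and let $Y\in\{-\tfrac12,\tfrac12\}$ satisfy
$$
\mathbb E[Y\mid X=j,Z]=(Z-\tfrac12)\,\theta_j\sqrt{d/N},\qquad\theta\in\mathbb R^d.
\tag{1}
$$
Then $\tau(j)=\theta_j\sqrt{d/N}$, and Assumption 2 holds with $\hat\phi=\phi=4(Z-\frac12)Y$. We take $c_0$ small enough, depending on $d$, that the rule sets used in the proofs are regular.

A *selector* $\tilde{\mathcal R}$ is any randomized function of the data whose values are subsets of the dictionary. It may use complete knowledge of $\mathcal A$ and of the model, but not of $\theta$. Call it *faithful* to $\mathcal A$ if, for every $\theta$, every rule $r$ and all large $N$,
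$$
\begin{aligned}
\Pr(r\notin\mathcal A(D_S))\le e^{-2\Lambda}\ &\Longrightarrow\ \Pr(r\in\tilde{\mathcal R})\ge0.9,\\
\Pr(r\in\mathcal A(D_S))\le0.05\ &\Longrightarrow\ \Pr(r\in\tilde{\mathcal R})\le0.1.
\end{aligned}
$$
Algorithm 1 is faithful by Proposition 1. Define $\mathcal E_N$ as before, with $\tilde{\mathcal R}$ in place of $\hat{\mathcal R}$.

**Proposition 4.** *Fix $q\ge1$, $\epsilon\in(0,1/2]$ and $\Lambda\ge4$. For each claim below there are $d$, a dictionary of $q$ rules and a base algorithm such that every faithful selector satisfies the claim in model (1).*

*(a) With $f$ the identity,*
$$\sup_\theta\limsup_N\mathcal E_N\ge c\min\{1,\sqrt{q/\Lambda}\}.$$

*(b) With arbitrary $f$,*
$$\sup_{\theta,f}\limsup_N\mathcal E_N\ge c\min\{1,\sqrt{q/(\epsilon\Lambda)}\}.$$

*(c) With $q=1$ and $f$ the identity, $\sup_\theta\limsup_N\mathcal E_N>0$ even if $\hat\beta$ is replaced in $T$ by an arbitrary estimator.*

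[Proof in Section A.4.]

Part (b) matches Proposition 3 up to a universal constant. Part (a) and Proposition 3 together give a sharp threshold when $N\to\infty$ first: the worst-case error of least squares can be driven to zero, with $\epsilon\to0$, if and only if $q/\Lambda\to0$. Part (c) rules out the stronger statement in which every rule found with a fixed probability, say 0.9999, is guaranteed to be kept.

Model (1) also illustrates the gain. Suppose a single coordinate of $\theta$ equals $a=\sqrt{2.1\log d}$ and the rest vanish, with $d\to\infty$ after $N\to\infty$. Locating that coordinate from a fraction $\gamma$ of the data requires the classical condition $\gamma a^2\ge(2-o(1))\log d$. An honest split must therefore spend over 95% of the sample on discovery, and its intervals are more than four times the full-sample length. Now run Algorithm 1 with $\epsilon=0.04$, slowly increasing $\Lambda$, and the base algorithm that picks the largest cell mean. It finds the subgroup with probability tending to one and reports full-sample intervals.

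## 5 Conclusion

Rules that an algorithm finds with probability tending to one can be reported with full-sample inference, uniformly and without knowing in advance which rules they are. To first order, neither discovery nor estimation has to give up data.

The result has limits. The error decreases only as $\Lambda^{-1/2}$, which Proposition 4 shows to be unavoidable, and we have not optimized constants or studied finite-sample performance. Unstable rules may be dropped, so continuous covariates should be discretized before discovery. Honest splitting can still report such rules. It also gives validity conditional on each selected set, however rare, while our guarantee averages over selected sets. Finally, when $f$ is the identity, we do not know whether the factor $\epsilon^{-1/2}$ is needed. This does not affect the threshold $q/\Lambda\to0$.

# Supplementary Material

## A Mathematical Proofs

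Put $\eta=e^{-\Lambda}$. Given $D$, the rules enter $\hat{\mathcal R}$ independently, with probabilities $\sin^2\vartheta(m_r)$, where
$$
\vartheta(m)=\frac\pi2\min\Big\{1,\Big(\frac{2\log(1/m)}{\Lambda}-1\Big)_+\Big\}.
$$
The function $\vartheta$ vanishes for $m\ge\sqrt\eta$, and $\sqrt\eta\le e^{-2}<1/4$. On $(\eta,\sqrt\eta)$ we have $|\vartheta'(m)|=\pi/(\Lambda m)$. Hence $\vartheta$ is $(2\pi/\Lambda)$-Lipschitz in $\log(m+\eta)$ and $(2\pi/(\Lambda\sqrt\eta))$-Lipschitz in $\sqrt m$.

Since $\sum_r(1-m_r)\le q$, at most $2q$ rules have $m_r\le1/2$.

### A.1 Proposition 1 (Discovery guarantees)

(a) Each selected rule has $m_r\le e^{-2q}$. If $q+1$ rules were selected, a fresh run of $\mathcal A(D_S)$ would contain them all with conditional probability at least $1-(q+1)e^{-2q}>0$. This is impossible, so $|\hat{\mathcal R}|\le q$.

A fresh run therefore contains $\hat{\mathcal R}$ with conditional probability at least $1-qe^{-2q}\ge1/1.2$. If it does and $\hat{\mathcal R}\notin\mathfrak F$, then $\mathcal A(D_S)\notin\mathfrak F$.

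(b) If some $r\in\mathcal T$ is not selected, then $\Pr(\mathcal T\not\subseteq\mathcal A(D_S)\mid D)\ge m_r>\eta$. Apply Markov's inequality.

(c) Let $\hat m_r$ be the Monte Carlo frequency, and use the same $\xi_r$. Given $D$, the decision on $r$ changes with probability $\mathbb E|\sin^2\vartheta(\hat m_r)-\sin^2\vartheta(m_r)|$. Since $\mathbb E|\sqrt{\hat m_r}-\sqrt{m_r}|\le B^{-1/2}$, the rules with $m_r\le1/2$ contribute at most
$$2q\cdot\frac{2\pi}{\Lambda\sqrt{\eta B}}\le\frac{\pi}{\sqrt{\eta B}}.$$
For any other rule, a change requires $|\hat m_r-m_r|>1/4$. By Chebyshev's inequality this has probability at most $16(1-m_r)/B$. Summing over $r$ finishes the proof. ∎

### A.2 Proposition 2 (Near independence)

Let $k(y\mid D)=\Pr(\hat{\mathcal R}=y\mid D)$. Define $k^{-i}$ in the same way, with $m_r$ replaced by
$$m_r^{-i}=\Pr(r\notin\mathcal A(D_S)\mid D,\ i\notin S).$$
This kernel does not depend on $O_i$. Put
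$$
H_i^2(D)=\sum_y\Big(\sqrt{k(y\mid D)}-\sqrt{k^{-i}(y\mid D)}\Big)^2 .
$$

**Lemma 1.** *For every dataset, $\sum_i\min\{H_i^2,\Lambda^{-2}\}\le Cq/(\epsilon\Lambda)$.*

*Proof.* The Bernoulli laws with means $\sin^2a$ and $\sin^2b$, for $a,b\in[0,\pi/2]$, have Hellinger affinity $\cos(a-b)$. Affinities multiply over independent coordinates, so
$$
H_i^2\le\sum_r\{\vartheta(m_r)-\vartheta(m_r^{-i})\}^2.\tag{2}
$$

Let $w_r(S)=\Pr(r\notin\mathcal A(D_S)\mid D,S)$ and $\rho_{ri}=(m_r^{-i}+\eta)/(m_r+\eta)$. Tilt the law of $S$ by the density $(w_r+\eta)/(m_r+\eta)$. The tilted law has relative entropy at most $\log(1+1/\eta)\le\Lambda+1$, and it omits $i$ with probability $\epsilon\rho_{ri}$. Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Each of those is at least the squared Hellinger distance between the marginals. Therefore
$$
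\sum_i(\sqrt{\rho_{ri}}-1)^2\le(\Lambda+1)/\epsilon.\tag{3}
$$

Also $m_r^{-i}-m_r=\epsilon^{-1}\mathbb E_S[w_r(S)(1\{i\notin S\}-\epsilon)]$. Bessel's inequality gives
$$
\sum_r\sum_i(m_r^{-i}-m_r)^2\le\frac1\epsilon\sum_r\mathrm{Var}_S(w_r)\le\frac1\epsilon\sum_r(1-m_r)\le\frac q\epsilon.\tag{4}
$$

Call $i$ *exceptional* if some rule satisfies either

- $m_r\le1/2$ and $\rho_{ri}<1/4$, or
- $m_r>1/2$ and $m_r^{-i}<1/4$.

By (3) and (4), there are at most $8q(\Lambda+1)/\epsilon+16q/\epsilon$ exceptional indices. Each contributes at most $\Lambda^{-2}$ to the sum in the lemma.

For the remaining indices, rules with $m_r>1/2$ contribute zero to (2). The other rules, of which there are at most $2q$, have $\rho_{ri}\ge1/4$, so $|\log\rho_{ri}|\le4|\sqrt{\rho_{ri}}-1|$. By the Lipschitz bound and (3), their total contribution over these indices is at most
$$2q\,(2\pi/\Lambda)^2\cdot16(\Lambda+1)/\epsilon.\qquad∎$$

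**Lemma 2.** *For any $\lambda\in(0,1/2]$ there is a dataset $D'$, equal to $D$ outside $I$ and satisfying the density bound of Proposition 2, such that*
$$
\mathrm{KL}+2\lambda\,\mathbb E|J|\le28\sum_{i\in I}\mathbb E\min\{H_i^2,\lambda\}.
$$
*Here $J=\{i:O_i'\neq O_i\}$ and $\mathrm{KL}$ is the divergence in Proposition 2.*

*Proof.* Order the indices so that $I$ comes last, and put $k_i(y)=\mathbb E[k(y\mid D)\mid O_1,\dots,O_i]$. Given $(\hat{\mathcal R},O_{<i})$, the observation $O_i$ has $P$-density
$$1+a_i=k_i(\hat{\mathcal R})/k_{i-1}(\hat{\mathcal R}),$$
viewed as a function of $O_i$. Let $b_i$ be $a_i$ clipped to $[-\lambda,\lambda]$, and let $\nu_i$ be the law with $P$-density $1+b_i-Pb_i$. This density lies in $[0,2]$. Since $Pa_i=0$,
$$
\mathrm{TV}\big((1+a_i)P,\nu_i\big)\le P|a_i-b_i|,\qquad \mathrm{KL}(\nu_i\|P)\le\chi^2(\nu_i\|P)\le Pb_i^2 .
$$

For $i\in I$, generate $O_i'$ from $(\hat{\mathcal R},O_{\le i})$ and fresh randomness, using a maximal coupling of these two laws. Given $(\hat{\mathcal R},O_{<i},O'_{<i})$, the variable $O_i'$ has law $\nu_i$. This proves the density bound. The chain rule and convexity of relative entropy give $\mathrm{KL}\le\sum_{i\in I}\mathbb E\,\mathrm{KL}(\nu_i\|P)$. Consequently
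$$
\mathrm{KL}+2\lambda\,\mathbb E|J|\le\sum_{i\in I}\mathbb E\,PU(a_i),
$$
where $U$ is the convex Huber function: $U(a)=a^2$ for $|a|\le\lambda$, and $U(a)=2\lambda|a|-\lambda^2$ otherwise.

The perspective $\Psi(u,v)=vU(u/v-1)$, with $\Psi(u,0)=2\lambda u$, is jointly convex on $[0,\infty)^2$. Let $D^{(i)}$ be $D$ with $O_i$ replaced by an independent copy. Then $k_{i-1}(y)=\mathbb E[k(y\mid D^{(i)})\mid O_{\le i}]$, and Jensen's inequality yields
$$
\mathbb E\,PU(a_i)=\mathbb E\sum_y\Psi(k_i(y),k_{i-1}(y))\le\mathbb E\sum_y\Psi\big(k(y\mid D),k(y\mid D^{(i)})\big).
$$

We bound $\Psi$ in two ways. First, $\Psi(u,v)\le2\lambda|u-v|$. Second,
$$U(a)\le\min\{a^2,|a|\}\le7(\sqrt{1+a}-1)^2,$$
as one sees by separating the cases $\sqrt{1+a}\le3/2$ and $\sqrt{1+a}>3/2$. Thus $\Psi(u,v)\le7(\sqrt u-\sqrt v)^2$.

The datasets $D$ and $D^{(i)}$ share the kernel $k^{-i}$. By the triangle inequality, the last sum over $y$ is at most
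$$
7\min\big\{(H_i(D)+H_i(D^{(i)}))^2,\lambda\big\}\le14\min\{H_i^2(D),\lambda\}+14\min\{H_i^2(D^{(i)}),\lambda\}.
$$
The two terms on the right have the same expectation. ∎

Proposition 2 follows from Lemmas 1 and 2 with $\lambda=\Lambda^{-2}$. ∎

### A.3 Proposition 3 (Asymptotic normality)

Since $\mathcal E_N\le1$, we may assume $q\le\epsilon\Lambda$. All stochastic bounds below are on the event that $f(\hat{\mathcal R})$ is regular. Write $O^*(x)$ for $O_P(q^Cx)$ with a universal exponent $C$; the implied constant may depend on $c_0$. We take $C_1$ larger than the finitely many exponents that occur.

**Step 1: sample moments.** Let $\mathcal H$ consist of the constant 1 and all products of at most four rules in $f(\hat{\mathcal R})$. It has at most $(q+1)^4$ members.

Let $I$ be the whole index set or one fold, and let $g$ be a function determined by $D_{I^c}$. Take $D'$ from Proposition 2. Write $\mathbb P_I$ and $\mathbb P_I'$ for averages over $I$ in $D$ and $D'$, and put $K=q\Lambda/\epsilon$. For $p\in\{2,4\}$, Hölder's inequality gives
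$$
\max_{h\in\mathcal H}|(\mathbb P_I-\mathbb P_I')(hg)|\le\frac{|J|^{1-1/p}}{|I|}\Big\{\Big(\sum_{i\in I}|g(O_i)|^p\Big)^{1/p}+\Big(\sum_{i\in I}|g(O_i')|^p\Big)^{1/p}\Big\}.
$$
By the bound on $\mathbb E|J|$ and the density bound,
$$
\max_{h\in\mathcal H}|(\mathbb P_I-\mathbb P_I')(hg)|=O_P\big(\|g\|_p(K/N)^{1-1/p}\big).\tag{5}
$$

Let $\Pr_0$ be the reference product law in Proposition 2. Under $\Pr_0$, the sample $D_I'$ is i.i.d. and independent of $(\mathcal H,g)$. Chebyshev's inequality then gives
$$
\max_{h\in\mathcal H}|(\mathbb P_I'-P)(hg)|=O_P\big(q^2\|g\|_2N^{-1/2}\big).\tag{6}
$$
Every event $E$ satisfies $\Pr(E)\le(\mathrm{KL}+\log2)/\log(1/\Pr_0(E))$, and $\mathrm{KL}\le C$. Hence (6) also holds under the actual law.

Apply (5) and (6) on each fold with $g=\hat\phi_k-\phi$ and $p=4$. Since $|P(hg)|\le\|P[g\mid X]\|_1$, Assumption 2 gives
$$
\max_{h\in\mathcal H}\sqrt N\,|\mathbb P_N\{h(\hat\phi-\phi)\}|=O^*(\omega_N).
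$$

From now on, $D'$ is the coupling for the whole index set. Apply (5) and (6) with $g\in\{1,\phi\}$ and $p=4$. Uniformly over $h\in\mathcal H$ and $l\in\{0,1\}$,
$$
\sqrt N\{\mathbb P_N(h\hat\phi^l)-\mathbb P_N'(h\phi^l)\}=O^*(\omega_N),\qquad\sqrt N(\mathbb P_N'-P)(h\phi^l)=O^*(1).\tag{7}
$$
Finally, take $g=\phi^2$ and $p=2$, and note that $\mathbb P_N(\hat\phi-\phi)^2=O_P(\delta_N^2)$. With Cauchy–Schwarz, this gives
$$
\max_{h\in\mathcal H}|\mathbb P_N(h\hat\phi^2)-P(h\phi^2)|=O^*(\omega_N).\tag{8}
$$

**Step 2: linearization.** Regularity bounds $\|Q^{-1}\|$, $\|V^{-1}\|$ and $|\beta|$ in terms of $c_0$. By (7), both $\hat Q^{-1}-Q^{-1}$ and $\mathbb P_NR-PR$ are $O^*(N^{-1/2})$. We have the identity
$$
\hat\alpha-\alpha=\hat Q^{-1}\Big\{\mathbb P_N[R(\hat\phi-\bar\tau-R^\top\alpha)]-(\mathbb P_NR)\,\mathbb P_N(\hat\phi-\bar\tau)\Big\}.
$$
The functions $R(\phi-\bar\tau-R^\top\alpha)$ and $\phi-\bar\tau$ have $P$-mean zero, so (7) yields
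$$\sqrt N(\hat\beta-\beta)=\sqrt N\,\mathbb P_N'\psi+O^*(\omega_N),\qquad \sqrt N\,\mathbb P_N'\psi=O^*(1).$$

Each entry of $\hat V$ is a sum of $O(q^C)$ terms. Each term is a moment $\mathbb P_N(h\hat\phi^l)$, with $h\in\mathcal H$ and $l\le2$, multiplied by a bounded number of entries of $\hat Q^{-1}$, $\mathbb P_NR$ and $\hat\beta$. The same expression at the population values is the corresponding entry of $V$. Thus (7) and (8) give $\hat V-V=O^*(\omega_N)$, and
$$
T=T'+O^*(\omega_N),\qquad T'=\sqrt N\,V^{-1/2}\mathbb P_N'\psi.
$$

**Step 3: normal approximation.** Choose $t_N$ with $q^{1/4}t_N\to0$ such that $|T-T'|>t_N$ has probability tending to zero on the regular event. The outer and inner $t_N$-neighborhoods $\mathcal C^+$ and $\mathcal C^-$ of a convex set are convex. In dimension at most $q+1$, they satisfy $\mathsf N(\mathcal C^+\setminus\mathcal C^-)\le Cq^{1/4}t_N$ (Ball, 1993). Replacing $T$ by $T'$ in $\mathcal E_N$ therefore costs $o(1)$.

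Replacing the law of $(D',\hat{\mathcal R})$ by $\Pr_0$ costs at most twice their total variation distance. By Pinsker's inequality, this is at most
$$\sqrt{2\,\mathrm{KL}}\le C\sqrt{q/(\epsilon\Lambda)}.$$

Under $\Pr_0$ and given $\hat{\mathcal R}$, the vector $T'$ is a normalized sum of i.i.d. centered vectors with identity covariance. By Bentkus (2003), its distance from $\mathsf N$ over convex sets is at most $Cq^{1/4}P|V^{-1/2}\psi|^3/\sqrt N$. This is $O(q^CN^{-1/2})=o(1)$, uniformly over regular rule sets. ∎

### A.4 Proposition 4 (Lower bounds)

Let $\Phi$ be the standard normal distribution function. We begin with a Gaussian statement.

**Lemma 3.** *Let $x\sim N(u,I_q)$, and draw $\hat y\subseteq\{1,\dots,q\}$ from a kernel $k(\cdot\mid x)$. Suppose that, for each $b$,*
$$\Pr_u(b\in\hat y)\ge0.8\ \text{ whenever }u_b\ge w,\qquad \Pr_u(b\in\hat y)\le0.2\ \text{ whenever }u_b\le-w,$$
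*where $w>0$. Put $p_u(y)=\Pr_u(\hat y=y)$ and, for $y\ne\emptyset$,*
$$
e_u(y)=\sup_t\Big|\Pr_u\Big(\hat y=y,\ |y|^{-1/2}\sum_{b\in y}(x_b-u_b)\le t\Big)-p_u(y)\Phi(t)\Big|.
$$
*Then $\Delta:=\sup_u\sum_{y\neq\emptyset}e_u(y)\ge0.003\min\{1,\sqrt q/w\}$.*

*Proof.* Let $v_y$ be the indicator vector of $y$ divided by $\sqrt q$, and let $\varphi$ be the standard normal density on $\mathbb R^q$. Consider
$$
\int k(y\mid x)\min\{\varphi(x-u),\varphi(x-u-v_y)\}\,dx.
$$
Under either mean, $u$ or $u+v_y$, this is the expectation of $1\{\hat y=y\}$ times a monotone $[0,1]$-valued function of $\sum_{b\in y}x_b$. In both cases that function has expectation $2\Phi(-|v_y|/2)\ge0.6$. Such functions are mixtures of half-line indicators. Comparing the two representations gives
$$
0.6\,|p_{u+v_y}(y)-p_u(y)|\le e_u(y)+e_{u+v_y}(y).\tag{9}
$$

Draw $u$ from the density $\varrho(u)\propto e^{-\|u\|_1/\sigma}$, where $\sigma=10\max\{w,\sqrt q\}$. Set
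$$\kappa=\sqrt q/\sigma\le0.1,\qquad \ell(u,y)=(\|u+v_y\|_1-\|u\|_1)/\sigma.$$
Then $|\ell|\le\kappa$ and $\varrho(u+v_y)=\varrho(u)e^{-\ell(u,y)}$. A change of variables, followed by (9), gives
$$
\mathbb E[1-e^{-\ell(u,\hat y)}]=\sum_y\int\varrho(u+v_y)\{p_{u+v_y}(y)-p_u(y)\}\,du\le\frac{1+e^{\kappa}}{0.6}\Delta\le4\Delta.
$$

On the other hand, convexity gives $\ell(u,y)\ge(\sigma\sqrt q)^{-1}\sum_{b\in y}\operatorname{sign}(u_b)$. The hypotheses imply
$$
\mathbb E[1\{b\in\hat y\}\operatorname{sign}(u_b)]\ge0.3e^{-w/\sigma}-\tfrac12(1-e^{-w/\sigma})\ge0.22.
$$
Therefore $\mathbb E[1-e^{-\ell}]\ge\mathbb E\ell-\kappa^2\ge0.12\kappa$, and so $\Delta\ge0.03\kappa$. ∎

**Reduction to the Gaussian model.** In model (1), put
$$z_{N,j}=\sqrt{d/N}\sum_i1\{X_i=j\}\phi(O_i).$$
The log likelihood ratio of $\theta$ against $0$ is $\theta^\top z_N-|\theta|^2/2+o_P(1)$. Choose a subsequence along which $(\tilde{\mathcal R},z_N)$ converges in law under $\theta=0$. By Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6), it converges along the same subsequence under every $\theta$. In the limit, $z\sim N(\theta,I_d)$, and the selected set is drawn from a kernel of $z$ that does not depend on $\theta$.

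Our base algorithms use
$$\tilde z_j=\sqrt{\frac{d}{(1-\epsilon)N}}\sum_{i\in S}1\{X_i=j\}\phi(O_i),$$
and $\tilde z$ converges in law to $N(\sqrt{1-\epsilon}\,\theta,I_d)$.

Suppose the reported rules are the indicators of distinct cells $j_b$, $b\in y$, which do not exhaust all cells. Then $\hat{\bar\tau}+\hat\alpha_b$ is the sample mean of $\phi$ in cell $j_b$. Hence
$$|y|^{-1/2}\sum_{b\in y}(z_{N,j_b}-\theta_{j_b})$$
equals the inner product of $T$ with a deterministic unit vector, up to $o_P(1)$. Half-spaces are convex, so $\limsup_N\mathcal E_N$ is at least the corresponding sum $\sum_ye_u(y)$ in the limit model.

**Part (a).** Take $d=q+1$ and $r_b=1\{X=b\}$ for $b\le q$. Let $\mathcal A$ select $r_b$ when $\tilde z_b>0$, and set $w=3\sqrt\Lambda$.

If $\theta_b\ge w$, the limiting miss probability is at most $\Phi(-w/\sqrt2)<e^{-2\Lambda}$. If $\theta_b\le-w$, the limiting selection probability obeys the same bound, which is below $0.05$. Fix $\theta_d=0$. Faithfulness gives the hypotheses of Lemma 3, which proves (a).

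**Part (b).** Divide $d=qn$ cells into $q$ consecutive blocks of size $n=\lceil e^{\Lambda/\epsilon}\rceil$, and let $r_b$ be the indicator of block $b$. Set
$$
s=\sqrt{2\log n},\qquad t=\sqrt{s^2+6\Lambda},\qquad a_0=s-6,\qquad a_1=\frac{t+2}{\sqrt{1-\epsilon}}.
$$
Let $\mathcal A$ select $r_b$ when $\tilde z_j\le t$ for every $j$ in block $b$.

Suppose that $\theta$ equals $a$ at one cell $j_b$ of block $b$ and vanishes on the rest of that block. The other blocks are arbitrary. We bound the limiting probability that a faithful selector keeps $r_b$.

- If $a\ge a_1$, then $\mathcal A$ selects $r_b$ with limiting probability at most $\Phi(-2)<0.05$. The selector keeps it with probability at most $0.1$.
- If $a\le0$, then $\mathcal A$ misses $r_b$ with limiting probability at most $ne^{-t^2/2}=e^{-3\Lambda}$. The selector keeps it with probability at least $0.9$.
- If $0<a\le a_0$, the selector keeps $r_b$ with probability at least $0.87$, on average over a uniformly chosen $j_b$.

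To prove the third claim, compare the mixture over $j_b$ with the case $a=0$. Its likelihood ratio is at least
$$
L=\frac1n\sum_{j\in\text{block }b}e^{az_j-a^2/2}\,1\{z_j\le a+2\}.
$$
Under $a=0$, we have $\mathbb EL=\Phi(2)$ and
$$\mathrm{Var}\,L\le n^{-1}e^{a^2/2+2a}\le e^{\{(a+2)^2-s^2\}/2}\le e^{-16}.$$
The total variation distance is therefore at most $\mathbb E(1-L)_+\le1-\Phi(2)+e^{-8}<0.03$, as required.

Now fix locations $\mathbf j=(j_1,\dots,j_q)$ and put $a_*=(a_0+a_1)/2$. Set $\theta_{j_b}=a_*+u_b$, with all other coordinates zero. Let
$$x_b=z_{j_b}-a_*,\qquad \hat y=\{b:r_b\notin\tilde{\mathcal R}\}.$$
Integrating out the other coordinates of $z$ gives a kernel $k_{\mathbf j}$ from $x$ to $\hat y$. The average of these kernels over uniform $\mathbf j$ satisfies the hypotheses of Lemma 3 with $w=(a_1-a_0)/2$. Each $e_u(y)$ is convex in the kernel, so the conclusion of the lemma holds for some $\mathbf j$. For that $\mathbf j$, let $f$ report the indicators of the cells $j_b$, $b\in\hat y$.

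It remains to bound $w$. We have $2\Lambda/\epsilon\le s^2\le3\Lambda/\epsilon$, $t\le s+3\Lambda/s$ and $(1-\epsilon)^{-1/2}\le1+\epsilon$. Thus
$$
2w\le\epsilon s+4.5\Lambda/s+9\le5\sqrt{\epsilon\Lambda}+9.
$$
Since $q\ge1$, it follows that $\min\{1,\sqrt q/w\}\ge c\min\{1,\sqrt{q/(\epsilon\Lambda)}\}$. This proves (b).

**Part (c).** Use the construction of part (a) with $q=1$. Suppose that an estimator $(\tilde{\bar\tau},\tilde\alpha_1)$ achieves $\mathcal E_N\to0$ at both $\theta=(w,0)$ and $\theta=(-w,0)$. For $x\in\mathbb R$, consider the event
$$
E=\Big\{r_1\in\tilde{\mathcal R},\ \ \sqrt{N/d}\,(\tilde{\bar\tau}+\tilde\alpha_1)>x-w\Big\}.
$$
Faithfulness and the assumed normal limit give
$$\liminf_N\Pr_w(E)\ge0.9\,\Phi(2w-x),\qquad \limsup_N\Pr_{-w}(E)\le0.1\,\Phi(-x).$$

Define $x'$ by $\Phi(-x')=0.1\,\Phi(-x)$. The Neyman–Pearson lemma in the limit model implies
$$0.9\,\Phi(2w-x)\le\Phi(2w-x').$$
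As $x\to\infty$, Mills' ratio gives $x'-x\to0$ and $\Phi(2w-x)/\Phi(-x)\sim e^{2wx-2w^2}$. It follows that $\Phi(2w-x')\sim0.1\,\Phi(2w-x)$, a contradiction. ∎
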